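\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{Exact Fractional Exclusion Statistics in Two Dimensional Gases with Short-Range Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the many-body Hamiltonian, we prove that two dimensional fermions with $q$ internal states and an arbitrary short-range repulsion have the thermodynamics of an ideal exclusion gas with $\alpha=1+(q-1)/\ln(1/ka)$. Here $a$ is the scattering length and $k$ the Fermi or thermal momentum. For bounded $\alpha$ the error vanishes with the range, uniformly in $q$, in the potential, and down to zero temperature. By letting $q$ grow, every $\alpha>1$ is realised exactly in a zero-range limit, and bosons realise every $\alpha>0$. We also obtain the limiting density in a trap with an added Coulomb interaction.
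\end{abstract}
\maketitle

Haldane's generalised exclusion principle \cite{H91} leads to a family of ideal gases \cite{W94,I94} labelled by a parameter $\alpha$, with bosons at $\alpha=0$ and fermions at $\alpha=1$. Its signatures have recently been reported in one-dimensional atomic gases \cite{E26}. The standard exact realisations, the Calogero-Sutherland gas \cite{MS94} and anyons in the lowest Landau level \cite{DO94}, are one-dimensional or effectively so. Bhaduri, Murthy and Srivastava (BMS) \cite{BMS} proposed a two-dimensional one. In the Thomas-Fermi approximation, they found that spin-half fermions with a short-range repulsion $v$ behave as an ideal exclusion gas with $\alpha=1+m^*M_0/2\pi\hbar^2$, where $M_0=\int v$. This approach was compared with Hartree-Fock calculations \cite{SBLM} and carried over to bosons \cite{HLV}, still within mean-field theory. There is also evidence for exclusion statistics in Bose gases near a quantum critical point \cite{Z19}. In this paper we remove the mean-field approximation. We prove that the exact pressure approaches that of an ideal exclusion gas for every repulsive potential of short range, hard discs included. The parameter $\alpha$ differs in general from that of BMS. It can be held at any prescribed value in the zero-range limit, provided the number $q$ of internal states grows.

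Our method is to bound the grand potential from both sides. Such bounds have given the energy \cite{LY01} and free energy \cite{DMS} of the dilute two-dimensional Bose gas. For fermions, Lieb, Seiringer and Solovej \cite{LSS} obtained the first interaction correction to the ground-state energy. Seiringer \cite{S06} did so at finite temperature in three dimensions, and noted that his method extends to two. Hainzl, Saxler and Seiringer \cite{HSS} have recently proved an upper bound containing the next term of the two-dimensional energy. These results keep $q$ fixed, so that the interaction is a vanishing correction and $\alpha\to1$. At large $q$, diagram counting indicates that Hartree-Fock theory becomes exact \cite{He24}, but this does not control the sum of the series or apply directly to hard cores. We need bounds that are uniform in $q$ and hold when the interaction energy is as large as the kinetic energy. The main new tool is Eq.~(\ref{cell}) below, a form of Dyson's lemma \cite{D57,LSS} in which each particle interacts with many partners instead of its nearest neighbour alone.

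In units $\hbar^2/2m^*=k_B=1$, consider fermions or bosons with $q\ge2$ internal states and the Hamiltonian
\begin{equation}
H=\sum_{i=1}^N p_i^2+\sum_{i<j}v(x_i-x_j).
\end{equation}
The potential is radial and measurable, takes values in $[0,\infty]$, vanishes for $|x|>R$, and is not zero almost everywhere. Nothing else is assumed about it. The pressure is $P(T,\mu)=-\lim\Omega/|\Lambda|$, where $\Omega=-T\ln\Tr e^{-(H-\mu N)/T}$ is computed in a Dirichlet square $\Lambda$ of growing area \cite{R69}. At $T=0$, $\Omega$ is the lowest eigenvalue of $H-\mu N$.

The scattering length $a$ is defined, for any $b>R$, by
\begin{equation}
\min\Big\{\int_{|x|<b}\big(|\nabla f|^2+\tfrac12vf^2\big):\ f=1\text{ at }|x|=b\Big\}=\frac{2\pi}{\ln(b/a)}. \label{scat}
\end{equation}
We use the following facts from Appendix A of Ref.~\cite{LY01}. One has $0<a\le R$. The minimiser $f_b$ is radial, non-negative and non-decreasing. It obeys $f_b\ge\ln(|x|/a)/\ln(b/a)$, with equality for $|x|\ge R$. For bounded $v$ it solves $\Delta f_b=\sigma$ with $\sigma=vf_b/2$, so that
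\begin{equation}
\int\sigma=\frac{2\pi}{\ln(b/a)},\qquad
1-f_b(x)=\frac1{2\pi}\int\ln\frac{b}{|x-y|}\,\sigma(y)\,d^2y. \label{gauss}
\end{equation}

The ideal exclusion gas has occupancies $1/(w+\alpha)$, where $w^\alpha(1+w)^{1-\alpha}=e^{(\epsilon-\mu)/T}$. Wu \cite{W94} showed that in two dimensions its density $\rho$ per component satisfies
\begin{equation}
\mu=4\pi\alpha\rho+T\ln\big(1-e^{-4\pi\rho/T}\big). \label{wu}
\end{equation}
Its free energy density and pressure per component are therefore
\begin{equation}
F_\alpha(\rho)=2\pi\alpha\rho^2+T\int_0^\rho\ln\big(1-e^{-4\pi s/T}\big)ds,\qquad
\Pi_\alpha(\mu)=\max_{\rho\ge0}\,[\mu\rho-F_\alpha(\rho)].
\end{equation}
Let $k>0$ be a momentum with $T\le k^2$ and $\mu\le k^2$, and put
\begin{equation}
g=\frac1{\ln(1/ka)},\qquad \lambda=(q\mp1)g,\qquad
\alpha=\begin{cases}1+\lambda&\text{for fermions,}\\ \lambda&\text{for bosons.}\end{cases} \label{alpha}
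\end{equation}
Upper signs always refer to fermions. Our main result is the following.

\medskip
\noindent{\bf Theorem 1.} {\it For each $\lambda_0>1$ there are constants $C,\varepsilon_0>0$, independent of $q$ and $v$, such that for fermions with $\lambda\le\lambda_0$, $kR\le\varepsilon_0$, $0\le T\le k^2$ and $\mu\le k^2$,
\begin{equation}
\Big|\frac{P(T,\mu)}q-\Pi_\alpha(\mu)\Big|\le Ck^4\,(\lambda+kR)\,\big[g^{1/54}+(kR)^{1/4}\big]. \label{main}
\end{equation}
The same holds for bosons if in addition $\lambda\ge1/\lambda_0$ and $T\ge k^2/\lambda_0$.}
\medskip

Since $g\le1/\ln(1/kR)$, the error vanishes with the range. Thus along any sequence of potentials and degeneracies with $R\to0$ and $\alpha$ tending to a finite positive limit, $P/q$ tends to the pressure of the ideal exclusion gas. By convexity in $\mu$, the density tends to the solution of Eq.~(\ref{wu}). For example, fermionic hard discs with $kR=e^{-(q-1)/(\alpha-1)}$ realise any given $\alpha>1$ as $q\to\infty$, although their diameter is exponentially smaller than their spacing. Bosonic hard discs with $kR=e^{-(q+1)/\alpha}$ realise any $\alpha>0$, including the semion value $1/2$.

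The theorem also shows when the BMS value, which reads $1+M_0/4\pi$ in our units, is correct. Taking $f=1$ in Eq.~(\ref{scat}) and letting $b\to R$ gives
\begin{equation}
1/g\ \ge\ \ln(1/kR)+4\pi/M_0 .
\end{equation}
For $q=2$ their value is thus an upper bound, and for bounded $q$ the zero-range Fermi gas is free. On the other hand, Eq.~(\ref{gauss}) with $b=2R$ gives $2\pi/\ln(2R/a)=\frac12M_0[1+O(R^2\sup v)]$. Hence $g$ may be replaced by $M_0/4\pi$ when $R^2\sup v$ and $M_0\ln(1/kR)$ are both small. For fixed $q$ and $v$, Eq.~(\ref{main}) contains the first-order correction of Refs.~\cite{LSS,S06}. Its new content is that $\alpha-1$ need not be small.

We now prove the theorem. Choose the unit of length so that $k=1$, and let $C$ denote constants depending only on $\lambda_0$. Note that $g\le\lambda$ and $qg\le2\lambda$. Already in finite volume, the pressure is a non-negative, non-decreasing, convex function of $T$, so
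\begin{equation}
0\le P(T,\mu)-P(0,\mu)\le T\,P(1,\mu)\qquad(0\le T\le1). \label{T0}
\end{equation}
We may therefore assume $T>0$. Equation (\ref{T0}) also extends the convergence of the bosonic pressure to $T=0$.

Let $\Pi$ be the free pressure, $\Pi_1$ for fermions and $\Pi_0$ for bosons. Let $\rho$ solve Eq.~(\ref{wu}). Since $F_\alpha$ exceeds the free energy of the free gas by $2\pi\lambda\rho^2$,
\begin{equation}
\rho=\Pi'(\nu),\qquad \Pi_\alpha(\mu)=\Pi(\nu)+2\pi\lambda\rho^2,\qquad\text{where }\ \nu=\mu-4\pi\lambda\rho. \label{shift}
\end{equation}
Under the hypotheses, Eq.~(\ref{wu}) gives $\rho\le C$. For bosons it also gives $\nu=T\ln(1-e^{-4\pi\rho/T})\le-1/C$. In both cases the free occupancies at chemical potential $\nu$ obey $n_p\le Ce^{-p^2}$.

We first bound the pressure from below with a trial state. Let $\Gamma_0$ be the free Gibbs state at chemical potential $\nu$ in a Dirichlet square of side $L$, where $1\le L\le g^{-2}$. Let $\Omega_0$ be its grand potential and $\gamma(x,y)$ its one-body density matrix for one component. The orbitals are $u_p=(2/L)\sin p_1x_1\sin p_2x_2$, and
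$\int u_p^2u_{p'}^2=L^{-2}(1+\frac12\delta_{p_1p_1'})(1+\frac12\delta_{p_2p_2'})$.
Comparing sums of decreasing functions with integrals gives $\gamma(x,x)\le C$ and
\begin{equation}
\rho-\frac CL\le\frac1{L^2}\sum_pn_p\le\rho,\qquad
\frac{\Omega_0}{qL^2}\le-\Pi(\nu)+\frac CL,\qquad
\frac1{L^2}\int\gamma(x,x)^2\le\rho^2+\frac CL. \label{free}
\end{equation}
The pair density of $\Gamma_0$ is
\begin{equation}
q^2\gamma(x,x)\gamma(y,y)\mp q\gamma(x,y)^2\ \le\ q(q\mp1)\gamma(x,x)\gamma(y,y)+Cq|x-y|^2. \label{pair}
\end{equation}
For bosons this is the Schwarz inequality. For fermions, $\gamma(x,x)\gamma(y,y)-\gamma(x,y)^2$ is the Gram determinant of the vectors $e_x=(\sqrt{n_p}\,u_p(x))_p$ and $e_y$. It is at most $\|e_x\|^2\|e_x-e_y\|^2\le C|x-y|^2$.

Set $\tilde f=f_1/f_1(g^4)$ for $|x|\le g^4$ and $\tilde f=1$ elsewhere. The radius $g^4$ may be smaller than $R$. Since $f_1(g^4)\ge1-4g|\ln g|$, Eq.~(\ref{scat}) shows that $\tilde v=2|\nabla\tilde f|^2+v\tilde f^2$ satisfies
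\begin{equation}
\int\tilde v\le4\pi g\,(1+Cg|\ln g|),\qquad \tilde v=0\ \text{ for }|x|>R+g^4. \label{vt}
\end{equation}
Our trial state, of the type used in Ref.~\cite{LS23}, is
\begin{equation}
\Gamma=J\Gamma_0J/Z,\qquad J=\min_{i<j}\tilde f(x_i-x_j),\qquad Z=\langle J^2\rangle_0 ,
\end{equation}
with $J=1$ for $N\le1$. As $J=1$ unless some pair is closer than $g^4$, we have $1-Z\le Cq^2L^2g^8\le Cg^2$.

If $\Psi$ is a free eigenfunction of energy $E$, integration by parts gives $\|\nabla(J\Psi)\|^2=E\|J\Psi\|^2+\|\Psi\nabla J\|^2$. Because $J$ is a minimum over pairs, $|\nabla J|^2\le2\sum_{i<j}|\nabla\tilde f(x_i-x_j)|^2$, with no three-body terms. Hence
\begin{equation}
\langle J\Psi,HJ\Psi\rangle\le E\|J\Psi\|^2+\Big\langle\Psi,\sum_{i<j}\tilde v(x_i-x_j)\Psi\Big\rangle .
\end{equation}
For the entropy $S$, note that $Z\Gamma$ has the same non-zero eigenvalues as $A=\Gamma_0^{1/2}J^2\Gamma_0^{1/2}\le\Gamma_0$. The logarithm is operator monotone, so $S[\Gamma]\ge\ln Z-Z^{-1}\Tr A\ln\Gamma_0$. On a free eigenfunction, $-T\ln\Gamma_0$ equals $E-\nu N-\Omega_0$. The terms containing $E-\nu N$ therefore cancel between energy and entropy, leaving
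\begin{equation}
\Tr\Gamma(H-\nu N)-TS[\Gamma]\le\Omega_0+Z^{-1}\Big\langle\sum_{i<j}\tilde v(x_i-x_j)\Big\rangle_0-T\ln Z .
\end{equation}
The mean particle numbers of $\Gamma$ and $\Gamma_0$ differ by at most $C\langle N^2\rangle_0^{1/2}(1-Z)^{1/2}\le CqL^2g$. Inserting Eqs.~(\ref{free})--(\ref{vt}), we obtain
\begin{equation}
\begin{split}
\frac{\Tr\Gamma(H-\nu N)-TS[\Gamma]}{qL^2}&\le-\Pi(\nu)+2\pi\lambda\rho^2+\frac CL+C\lambda\big(g|\ln g|+R^2\big),\\
\Big|\frac{\Tr\Gamma N}{qL^2}-\rho\Big|&\le\frac CL+Cg .
\end{split}\label{trial}
\end{equation}
Take $L=g^{-2}$ and fill $\Lambda$ with copies of this state, separated by corridors of width $R$. Different copies do not interact. By Eq.~(\ref{shift}) and the Gibbs variational principle,
\begin{equation}
P/q\ge\Pi_\alpha(\mu)-C\lambda\big(g|\ln g|+R^2\big),
\end{equation}
which is one half of Eq.~(\ref{main}).

For the other half we need a lower bound on $H$. Let $\eta$ be small, with $R\le\eta^4$, and let $M$ be an integer with $1\le M\le\eta^2/g$. Divide $\Lambda$ into square cells $B$ of side $\ell=\eta^3$, and let $N_B$ be the number of particles in $B$. For a particle $i$ in $B$, put $m_i=\min(M,N_B-1)$. Regard wave functions as periodic on $\Lambda$, let $\chi$ project on momenta $|p|\le1/\eta$, and define
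\begin{equation}
h(p)=\min\{p^2,\max(1/\eta,\eta p^2)\},\qquad
\mathcal R=\sum_i\int m_i\big(|\nabla_i\chi_i\Psi|^2+\ell^2|\nabla_i\nabla_i\chi_i\Psi|^2\big).
\end{equation}
Here $\nabla\nabla$ is the matrix of second derivatives. We claim that for every wave function $\Psi$, of any symmetry,
\begin{equation}
\langle H\rangle\ \ge\ \Big\langle\sum_ih(p_i)+\frac{2\pi g'}{\ell^2}\sum_im_i\Big\rangle-\frac{Cg}\eta\,\mathcal R,\qquad g'=(1-C\eta)g. \label{cell}
\end{equation}
As in Ref.~\cite{LSS}, only the kinetic energy of high momenta is spent in replacing $v$ by a soft interaction.

It suffices to prove Eq.~(\ref{cell}) for bounded $v$, because $\min(v,n)\le v$ and its scattering length increases to $a$ as $n\to\infty$. Take $f=f_\ell$ and $\sigma=vf/2$, and put $\kappa=\int\sigma=2\pi/\ln(\ell/a)$. Since $g\le\eta^2$, we have $2\pi g\le\kappa\le4\pi g$. In particular $\kappa M\le C\eta^2$.

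Order the particles of each cell cyclically by their labels, and let $Y_i$ be the set of the $m_i$ particles following $i$. Each particle $j$ then belongs to exactly $m_j$ of these sets. The sets do not change while the particles move within their cells. Let $Y_i'$ contain those members of $Y_i$ at distance at least $2\eta\ell$ from the cell boundary.

Fix all variables except $x=x_i\in B$. Write $\psi(x)$ for $\Psi$, and split it into $\phi=\chi_i\Psi$ and $\xi=(1-\chi_i)\Psi$. Let $c$, $\phi_B$ and $\xi_B$ be the means of $\psi$, $\phi$ and $\xi$ over $B$. A subscript $j$ on $v$, $f$ or $\sigma$ denotes translation to $x_j$. We estimate
\begin{equation}
I=\int_B\Big(|\nabla\xi|^2+\frac12\sum_{j\in Y_i'}v_j|\psi|^2\Big).
\end{equation}
Expanding $v_j|\psi-cf_j|^2\ge0$ gives
\begin{equation}
\tfrac12\int v_j|\psi|^2\ge2\,\mathrm{Re}\,c^*\!\int\sigma_j\psi-|c|^2\int\sigma f .
\end{equation}
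Insert $\psi=c+(\phi-\phi_B)+(\xi-\xi_B)$ on the right. The terms linear in $\xi-\xi_B$ combine with $\int_B|\nabla\xi|^2$ on completing the square. If $G$ is the Neumann Green function of $B$, the result is
\begin{equation}
I\ge|c|^2\Big[|Y_i'|\Big(2\kappa-\int\sigma f\Big)-\sum_{j,l\in Y_i'}\langle\sigma_j,G\sigma_l\rangle\Big]-2\kappa m_i|c|\sup_B|\phi-\phi_B|. \label{square}
\end{equation}

By the method of images, $G$ is a sum of four Green functions of a torus of side $2\ell$. Each equals $(2\pi)^{-1}\ln(\ell/\text{distance})$ up to a bounded term. The supports of the $\sigma_j$ stay at least $\eta\ell$ from the boundary, since $R\le\eta\ell$. On these supports, therefore,
$G(x,y)\le(2\pi)^{-1}\ln(\ell/|x-y|)+C|\ln\eta|$.
We use Eq.~(\ref{gauss}) for $j=l$. For $j\ne l$ we use the fact that radial averaging can only lower $-\ln|x|$. This gives
\begin{equation}
\langle\sigma_j,G\sigma_j\rangle\le\kappa-\int\sigma f+C\kappa^2|\ln\eta|,\qquad
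\langle\sigma_j,G\sigma_l\rangle\le\kappa^2\ln\frac{2\ell}{|x_j-x_l|}+C\kappa^2|\ln\eta| .
\end{equation}
The term $\int\sigma f$ now cancels in Eq.~(\ref{square}), and with it all dependence on the shape of $v$.

Write $\|\cdot\|_B$ for the $L^2$ norm on the cell. The Poincar\'e and Sobolev inequalities give
\begin{equation}
\|\psi\|_B^2-\ell^2\|\nabla\psi\|_B^2\le\ell^2|c|^2\le\|\psi\|_B^2,\qquad
\sup_B|\phi-\phi_B|^2\le C\big(\|\nabla\phi\|_B^2+\ell^2\|\nabla\nabla\phi\|_B^2\big).
\end{equation}
Applying $2XY\le\eta X^2+Y^2/\eta$ to the last term of Eq.~(\ref{square}), we find
\begin{equation}
\begin{split}
I\ge{}&\frac\kappa{\ell^2}\|\psi\|_B^2\Big[(1-C\eta)m_i-|Y_i\setminus Y_i'|-\kappa\sum_{j\ne l\in Y_i}\ln\frac{2\ell}{|x_j-x_l|}\Big]\\
&-\kappa m_i\|\nabla\psi\|_B^2-\frac{C\kappa m_i}\eta\big(\|\nabla\phi\|_B^2+\ell^2\|\nabla\nabla\phi\|_B^2\big).
\end{split}\label{one}
\end{equation}

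Next integrate over the other particles, each within its cell. The two subtracted terms in the square bracket are estimated in the variable $x_j$. If $B^\partial$ is the boundary strip of width $2\eta\ell$ and $y\in B$, then
\begin{equation}
\frac1\eta\int_{B^\partial}|\Psi|^2d^2x_j+\int_B\ln\frac{2\ell}{|x_j-y|}\,|\Psi|^2d^2x_j\le C\int_B\big(|\Psi|^2+\ell^2|\nabla_j\Psi|^2\big)d^2x_j .
\end{equation}
The first term is bounded by the one-dimensional embedding $H^1\subset L^\infty$, and the second by the Schwarz inequality and $H^1(B)\subset L^4(B)$. Since $\kappa M\le C\eta^2$, those two terms cost at most
$C\eta\kappa\ell^{-2}\sum_{j\in Y_i}\int(|\Psi|^2+\ell^2|\nabla_j\Psi|^2)$.
Sum Eq.~(\ref{one}) over $i$, over internal states, and over all assignments of particles to cells. Each $j$ occurs $m_j$ times, so
\begin{equation}
\sum_i\|\nabla_i(1-\chi_i)\Psi\|^2+\Big\langle\sum_{i<j}v(x_i-x_j)\Big\rangle\ge(1-C\eta)\frac\kappa{\ell^2}\Big\langle\sum_im_i\Big\rangle-C\kappa\sum_i\int m_i|\nabla_i\Psi|^2-\frac{C\kappa}\eta\mathcal R .
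\end{equation}
The middle term on the right has magnitude at most $C\kappa\mathcal R+C\eta^2\sum_i\|\nabla_i(1-\chi_i)\Psi\|^2$. Multiply the inequality by $1-2\eta$ and add the rest of $H$. The kinetic energy left to each particle is at least $p^2\chi+\eta p^2(1-\chi)\ge h(p)$. This proves Eq.~(\ref{cell}).

For normalised $\Psi$, the remainder obeys $\mathcal R\le Cq\ell^2\eta^{-4}N$ in each of two situations. If $M\le Cq\ell^2$, this follows at once from $m_i\le M$. For fermions it holds for every $M$. To see this, bound $m_i$ by the number of $j\ne i$ in the cell of $i$, and fix the variables of particle $j$. The sum over $i$ is then the expectation of a positive one-body operator in an antisymmetric function of the other particles. By the Pauli principle it is bounded by the trace of that operator,
$q\ell^2|\Lambda|^{-1}\sum_{|p|\le1/\eta}(p^2+\ell^2p^4)\le Cq\ell^2\eta^{-4}$.
Since $\ell^2=\eta^6$, in either situation
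\begin{equation}
H\ge\sum_i\big[h(p_i)-C\lambda\eta\big]+\frac{2\pi g'}{\ell^2}\sum_BN_B\min(M,N_B-1). \label{soft}
\end{equation}

We now choose $\eta=\max(g^{1/54},R^{1/4})$, which is small if $\varepsilon_0$ is. Let $\Pi^h$ be the free pressure with dispersion $h$. The function $h$ differs from $p^2$ only where it equals $\max(1/\eta,\eta p^2)$. At the chemical potentials used below, which are less than $2$ (and negative for bosons), it follows that
\begin{equation}
\Pi^h-\Pi\le Ce^{-1/(2\eta)}\le C\eta^{55}\le C\eta(\lambda+R). \label{tail}
\end{equation}

Suppose first that $q\ge\eta^{-7}$. This is the case of main interest, and it includes all the bosonic systems of the theorem. For any integer $n\ge0$ and any real $z$ with $0\le 2z\le M$,
\begin{equation}
n\min(M,n-1)\ge(2z-1)n-z^2 . \label{lin}
\end{equation}
For $n-1\le M$ this is $(n-z)^2\ge0$, and otherwise the left side is at least $2zn$. Take $z=q\rho\ell^2$ and $M=\lfloor2z\rfloor+1$. As $q\ell^2\ge1/\eta$, we have $M\le Cq\ell^2$ and $gM\le C\eta^6\le\eta^2$, so Eq.~(\ref{soft}) applies. Moreover $g/\ell^2\le2\lambda\eta$ and $qg'=\lambda[1+O(\eta)]$. Hence
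\begin{equation}
H-\mu N\ge\sum_i\big[h(p_i)-\nu-C\lambda\eta\big]-q|\Lambda|\big(2\pi\lambda\rho^2+C\lambda\eta\big).
\end{equation}
The right side describes a free gas. Equations (\ref{tail}) and (\ref{shift}) then give the required bound,
\begin{equation}
P/q\le\Pi(\nu)+2\pi\lambda\rho^2+C\eta(\lambda+R)=\Pi_\alpha(\mu)+C\eta(\lambda+R). \label{upper}
\end{equation}

There remain fermions with $q<\eta^{-7}$. Here $\lambda\le\eta$, but the difference between $q$ and $q-1$ matters. Following an idea of Ref.~\cite{S06}, we show that one component remains nearly free when another is measured. Take $M=q$, which satisfies $gM\le\eta^2$. Let $e_B$ be the normalised constant function on $B$, and $n_{Bs}\in\{0,1\}$ its occupation number in component $s$. The operator $\sum_sn_{Bs}$ commutes with $N_B$ and is at most $\min(q,N_B)$. Thus Eq.~(\ref{soft}) implies
\begin{equation}
H-\mu N\ge\sum_i\epsilon(p_i)+\frac{2\pi g'}{\ell^2}W,\qquad
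W=\sum_B\sum_{s\ne t}n_{Bs}n_{Bt},\qquad \epsilon=h-\mu-C\lambda\eta . \label{hub}
\end{equation}
Let $\Gamma_W$ be the Gibbs state of the right side, and $\Gamma_\epsilon$ the Gibbs state with $W$ omitted. The latter has the one-body density matrix $\gamma_\epsilon=(1+e^{\epsilon/T})^{-1}$ in each component. The Fourier transform of $e_B$ satisfies $\ell^2(1-p^2\ell^2/12)\le|\hat e_B(p)|^2\le\ell^2$, and $\epsilon\le p^2-\nu$. For large $\Lambda$, the number $\bar n=\langle e_B,\gamma_\epsilon e_B\rangle$ therefore obeys
\begin{equation}
\ell^2(\rho-C\eta)\le\bar n\le C\ell^2 .
\end{equation}

Let $\Theta\ge0$ be $T$ times the relative entropy of $\Gamma_W$ with respect to $\Gamma_\epsilon$. The two grand potentials differ by exactly $\Theta+2\pi g'\ell^{-2}\langle W\rangle_W$. Using $\Gamma_\epsilon$ as a trial state, together with $W\ge0$, gives
\begin{equation}
\Theta\le2\pi gq^2\bar n^2\ell^{-4}|\Lambda|\le C\eta^{40}|\Lambda| .
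\end{equation}
Fix $s\ne t$ and measure all the $n_{Bt}$ in $\Gamma_W$. Let $\omega=(\omega_B)$ be the outcome, $\gamma_\omega$ the conditional one-body density matrix of component $s$, and $\mathbb E$ the average over $\omega$. Relative entropy decreases under measurements and partial traces, and $\Gamma_\epsilon$ is a product over components. We also use the fact that, for a state of one component with one-body density matrix $\gamma$, $T$ times the relative entropy with respect to the free state is at least $\Tr[\epsilon\coth(\epsilon/2T)(\gamma-\gamma_\epsilon)^2]$. This is the form of Klein's inequality in Ref.~\cite{HLS}, combined with the maximal entropy of quasi-free states at given $\gamma$. It follows that
\begin{equation}
\mathbb E\,\Tr\big[|\epsilon|(\gamma_\omega-\gamma_\epsilon)^2\big]\le\Theta .
\end{equation}
For large $\Lambda$ at most $C\eta^{20}|\Lambda|$ momenta have $|\epsilon|<\eta^{20}$, and $\|\gamma_\omega-\gamma_\epsilon\|\le1$. Hence $\mathbb E\,\Tr(\gamma_\omega-\gamma_\epsilon)^2\le C\eta^{20}|\Lambda|$. The $e_B$ are orthonormal, so the Schwarz inequality gives
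\begin{equation}
\Big|\sum_B\langle(n_{Bs}-\bar n)n_{Bt}\rangle_W\Big|
=\Big|\mathbb E\sum_B\omega_B\langle e_B,(\gamma_\omega-\gamma_\epsilon)e_B\rangle\Big|
\le C\frac{\eta^{10}}\ell|\Lambda|=C\eta\ell^2|\Lambda| .
\end{equation}
Replacing $\omega_B$ by $1$ gives the same bound for $|\sum_B\langle n_{Bs}-\bar n\rangle_W|$, for every $s$. Together these yield $\langle W\rangle_W\ge q(q-1)\ell^2|\Lambda|(\rho^2-C\eta)$. By Eqs.~(\ref{hub}) and (\ref{tail}),
\begin{equation}
P/q\le\Pi(\mu)-2\pi\lambda\rho^2+C\eta(\lambda+R).
\end{equation}
Finally, $\Pi''\le1/4\pi$ for fermions, so $\Pi(\mu)\le\Pi(\nu)+4\pi\lambda\rho^2+C\lambda^2$. Since $\lambda\le\eta$, we recover Eq.~(\ref{upper}). This completes the proof of Theorem 1.

We turn to the quantum-dot setting of BMS, where fermions are confined and the interaction also has a long-range part. Let $V_1$ be continuous, with $V_1(y)\ge|y|^\delta-\text{const}$ for some $\delta>0$. Let $V_C(y)=e^2/\sqrt{y^2+d^2}$, with $e^2\ge0$ and a layer thickness $d\ge0$. In the whole plane, consider
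\begin{equation}
H_D=H+\sum_iV_1(x_i/D)+\frac1{qD^2}\sum_{i<j}V_C\Big(\frac{x_i-x_j}D\Big),
\end{equation}
with grand potential $\Omega_D$. The particle number is of order $qD^2$, and the scaling keeps all the terms comparable. Define
\begin{equation}
\mathcal E[\rho]=\int\Big[F_\alpha(\rho)+(V_1-\mu)\rho+\tfrac12\rho\,(V_C*\rho)\Big]d^2y .
\end{equation}
This functional is strictly convex, since $F_\alpha''\ge4\pi\alpha$ and $V_C$ has a non-negative Fourier transform. Its unique minimiser satisfies
\begin{equation}
\rho(y)=\Pi_\alpha'\big(\mu-U(y)\big),\qquad U=V_1+V_C*\rho . \label{tf}
\end{equation}
It is continuous, and decays rapidly because $U\ge V_1$. Equation (\ref{tf}) is Wu's equation in the self-consistent potential $U$. At $T=0$ it reads $\rho=\max(\mu-U,0)/4\pi\alpha$, which is the profile proposed by BMS.

\medskip
\noindent{\bf Theorem 2.} {\it Fix $T\ge0$ and $\mu$. Let $D\to\infty$, $R\to0$ and $(q-1)g\to\alpha-1<\infty$, with no relation between the rates. Then $\Omega_D/qD^2\to\min\mathcal E$. The exact equilibrium density at $x=Dy$, divided by $q$, converges weakly to the solution of Eq.~(\ref{tf}).}
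\medskip

The limit of $(q-1)g$ does not depend on the fixed momentum $k$. We take $k^2$ larger than $T$ and $\mu-\min V_1$, set $k=1$, and now write $\lambda=\alpha-1$. Both $-\Omega_D$ and $-\min\mathcal E$ obey Eq.~(\ref{T0}), so it suffices to prove the convergence of $\Omega_D$ for $T>0$.

For the upper bound, cover a bounded region of the $y$ plane by squares of fixed side $L$ in $x$, with corridors of width $R$. In each square use the state of Eq.~(\ref{trial}), with $\nu=\mu-U-4\pi\lambda\rho$ evaluated at its centre. By Eq.~(\ref{shift}), $\Pi'(\nu)=\rho$ and $\nu\rho-\Pi(\nu)+2\pi\lambda\rho^2=F_\alpha(\rho)$. The terms other than $V_C$ thus form a Riemann sum for $\int[F_\alpha(\rho)+(V_1-\mu)\rho]$, with error $O(1/L)+o(1)$. The pair density of the product state is at most $[1+o(1)]q^2\gamma(x,x)\gamma(x',x')$. Here $\gamma(x,x)$ is bounded, and its mean over each square is at most the value of $\rho$ at the centre. As $V_C$ is non-negative and locally integrable, it contributes at most $\frac12\int\rho\,(V_C*\rho)+o(1)$. Letting $L$ and then the region grow gives $\limsup\Omega_D/qD^2\le\min\mathcal E$.

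For the lower bound, let $\bar V_C\le V_C$ be the bounded potential obtained by increasing $d$ slightly. Positivity of its Fourier transform gives, with $y_i=x_i/D$,
\begin{equation}
\frac1{qD^2}\sum_{i<j}\bar V_C(y_i-y_j)\ge\sum_i(\bar V_C*\rho)(y_i)-\frac{qD^2}2\int\rho\,(\bar V_C*\rho)-\frac{\bar V_C(0)N}{2qD^2}.
\end{equation}
If $\lambda=0$ we drop $v$. If $\lambda>0$, then $q\to\infty$, and we apply Eq.~(\ref{soft}) at fixed small $\eta$. Its proof is unchanged in the plane. In each cell use Eq.~(\ref{lin}) with $z=q\ell^2\rho(y_B)$, where $Dy_B$ is the centre of the cell, and take $M=\lfloor2q\ell^2\max\rho\rfloor+1$. In both cases
\begin{equation}
H_D-\mu N\ge\sum_i\big[h(p_i)-\bar\nu(y_i)-C\eta-o(1)\big]-qD^2\Big[\int\big(2\pi\lambda\rho^2+\tfrac12\rho\,(\bar V_C*\rho)\big)+o(1)\Big],
\end{equation}
where $\bar\nu=\mu-V_1-\bar V_C*\rho-4\pi\lambda\rho$. The first term describes free fermions in a slowly varying confining potential. Its grand potential divided by $qD^2$ has the semiclassical limit $-\int\Pi^h(\bar\nu+C\eta)\,d^2y$, by the usual coherent-state (Berezin-Lieb) bounds \cite{Si80} with packets of width $\sqrt D$. Now let $\eta\to0$ and $\bar V_C\to V_C$. Dominated convergence and Eq.~(\ref{shift}) give
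\begin{equation}
\liminf\frac{\Omega_D}{qD^2}\ge-\int\Big[\Pi_\alpha(\mu-U)+\tfrac12\rho\,(V_C*\rho)\Big]=\min\mathcal E .
\end{equation}

To obtain the density, add $t\theta$ to $V_1$, with $\theta$ continuous and of compact support. Since $F_\alpha''\ge4\pi\alpha$, the minimum of $\mathcal E$ changes by at least $t\int\theta\rho-Ct^2$. By the variational principle, $\Omega_D$ changes by at most $t\langle\sum_i\theta(y_i)\rangle$, the average being taken in the unperturbed equilibrium state. Divide by $qD^2$, pass to the limit, and let $t\to0$ from both sides. This gives $\langle\sum_i\theta(y_i)\rangle/qD^2\to\int\theta\rho$ for every $T\ge0$, and proves Theorem 2.

To summarise, ideal exclusion statistics gives the exact zero-range thermodynamics of repulsive multicomponent gases in two dimensions, with the parameter of Eq.~(\ref{alpha}), and every $\alpha>0$ occurs. The mechanism is the one BMS identified: the kinetic and contact energies are both quadratic in the density. Short-distance correlations weaken the contact term logarithmically, and a large degeneracy restores it. The equivalence concerns thermodynamic functions and spatial densities, and we do not claim that the momentum distribution is Wu's. We have not optimised the exponents in Eq.~(\ref{main}) or evaluated its constant, so the accuracy at moderate $q$ remains to be determined.

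\begin{thebibliography}{99}
\bibitem{H91} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).
\bibitem{W94} Y.-S. Wu, Phys. Rev. Lett. {\bf 73}, 922 (1994).
\bibitem{I94} S. B. Isakov, Mod. Phys. Lett. B {\bf 8}, 319 (1994).
\bibitem{E26} F. Wei {\it et al.}, arXiv:2606.19009; Y. Zeng {\it et al.}, arXiv:2602.17657.
\bibitem{MS94} M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. {\bf 73}, 3331 (1994).
\bibitem{DO94} A. Dasni\`eres de Veigy and S. Ouvry, Phys. Rev. Lett. {\bf 72}, 600 (1994).
\bibitem{BMS} R. K. Bhaduri, M. V. N. Murthy and M. K. Srivastava, Phys. Rev. Lett. {\bf 76}, 165 (1996), cond-mat/9510085.
\bibitem{SBLM} M. K. Srivastava, R. K. Bhaduri, J. Law and M. V. N. Murthy, cond-mat/9902158.
\bibitem{HLV} R. K. Bhaduri {\it et al.}, J. Phys. B {\bf 33}, 3895 (2000); T. H. Hansson, J. M. Leinaas and S. Viefers, Phys. Rev. Lett. {\bf 86}, 2930 (2001).
\bibitem{Z19} X. Zhang {\it et al.}, arXiv:1910.11365.
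\bibitem{LY01} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{DMS} A. Deuchert, S. Mayer and R. Seiringer, arXiv:1910.03372; S. Mayer and R. Seiringer, arXiv:2002.08281.
\bibitem{LSS} E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A {\bf 71}, 053605 (2005).
\bibitem{S06} R. Seiringer, Commun. Math. Phys. {\bf 261}, 729 (2006).
\bibitem{HSS} C. Hainzl, F. Saxler and R. Seiringer, arXiv:2606.03356.
\bibitem{He24} See, for example, C. He {\it et al.}, arXiv:2409.04960.
\bibitem{D57} F. J. Dyson, Phys. Rev. {\bf 106}, 20 (1957).
\bibitem{R69} D. Ruelle, {\it Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{LS23} A. B. Lauritsen and R. Seiringer, arXiv:2307.01113.
\bibitem{HLS} C. Hainzl, M. Lewin and R. Seiringer, Rev. Math. Phys. {\bf 20}, 1283 (2008).
\bibitem{Si80} B. Simon, Commun. Math. Phys. {\bf 71}, 247 (1980); E. H. Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981).
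\end{thebibliography}

\end{document}
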